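\documentclass{article}
\usepackage{fullpage,amsthm,amsmath,amssymb}

\title{Optimal estimates for the gradient of harmonic functions in the half-space\\
in terms of the modulus of continuity of the boundary values}
\author{Claude}
\date{Autonomous unpublished manuscript}

\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S}
\newcommand{\osc}{\operatorname{osc}}

\begin{document}
\maketitle

\noindent{\bf Abstract.}
The gradient of a harmonic function in the $n$-dimensional half-space is estimated by an
explicit average of the modulus of continuity of its boundary values. For every $n\ge2$ and
every concave modulus the estimate is sharp, and it is attained by the normal derivative.
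It refines the Kresin--Maz'ya inequality for bounded functions, which is the case of a
constant modulus, and gives the best constant in the Hardy--Littlewood inequality for
H\"older classes. An analogous result is obtained for the disk.

\medskip
\noindent{\bf 2020 MSC.} Primary: 31B05; Secondary: 35J05, 41A44

\medskip
\noindent{\bf Keywords:} harmonic functions, estimates of the gradient, modulus of continuity,
Hardy--Littlewood inequality, Khavinson's problem

\section{Introduction}

Two classical inequalities control the derivative of a function $\Phi$, analytic in the upper
half-plane, by means of its real part. The first is the sharp real-part estimate
\begin{equation}\label{I1}
|\Phi'(\zeta)|\le \frac{1}{\pi\,\Im\zeta}\,\osc(\Re\Phi),
\end{equation}
where $\osc$ denotes the oscillation (see \cite{KMbook,KM}). The second goes back to Hardy and
Littlewood \cite{HL}. If $\Re\Phi$ is the Poisson integral of a function $f$ with finite
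H\"older seminorm $[f]_\alpha=\sup|f(y)-f(\tilde y)|/|y-\tilde y|^\alpha$, $0<\alpha<1$, then
\begin{equation}\label{I2}
|\Phi'(\zeta)|\le {\rm const}\,(\Im\zeta)^{\alpha-1}[f]_\alpha .
\end{equation}

Both inequalities extend to harmonic functions in $\R^n_+=\{x=(x',x_n):x_n>0\}$.
Let $\omega_n$ be the area of the unit sphere in $\R^n$, with $\omega_1=2$, and put
$$
A_n=\frac{2\omega_{n-1}}{\omega_n},\qquad \tau_*=\frac{(n-1)^{(n-1)/2}}{n^{n/2}} .
$$
The main theorem of Kresin and Maz'ya \cite{KM} is equivalent to the sharp inequality
\begin{equation}\label{I3}
|\nabla u(x)|\le\frac{A_n\tau_*}{x_n}\,\osc(u).
\end{equation}
The multidimensional form of (\ref{I2}) is
\begin{equation}\label{I4}
|\nabla u(x)|\le C_{n,\alpha}\,x_n^{\alpha-1}[f]_\alpha ,
\end{equation}
where $u$ is the Poisson integral of $f$ (see \cite[Ch.~V]{St}). Markovi\'c \cite{Ma2} recently
proved (\ref{I4}) for bounded $f$ with the constant $16(n+1)(1-\alpha)^{-2}$, and with the constant
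$4\sqrt{n-1}\,(1-\alpha)^{-1}$ for the normal derivative. We have not found the best constant
in the literature.

\smallskip
This paper gives one sharp estimate which contains both (\ref{I3}) and (\ref{I4}). The function
\begin{equation}\label{I5}
F(R)=\frac{R^{n-1}}{(1+R^2)^{n/2}},\qquad R\ge0,
\end{equation}
increases from $0$ to $F(\sqrt{n-1})=\tau_*$ and then decreases to $0$. For $0<\tau<\tau_*$, let
$\lambda(\tau)$ be the distance between the two roots of the equation $F(R)=\tau$. We prove that if
$|f(y)-f(\tilde y)|\le\mu(|y-\tilde y|)$ with a nondecreasing function $\mu$, then
\begin{equation}\label{I6}
|\nabla u(x)|\le{\mathcal C}_\mu(x_n),\qquad\mbox{where}\quad
{\mathcal C}_\mu(h)=\frac{A_n}{h}\int_0^{\tau_*}\mu\big(h\lambda(\tau)\big)\,d\tau ,
\end{equation}
and that equality is attained for every concave $\mu$. Thus the oscillation in (\ref{I3}) can be
replaced, with the same coefficient, by a mean value of the modulus of continuity of $f$. This
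mean never exceeds the oscillation, and it is strictly smaller for every nonconstant bounded uniformly
continuous $f$.

In Section 2 a directional derivative of $u$ is written as an integral of differences of $f$.
The steps of these differences are determined by the chords of a plane convex body.
Section 3 deals with the normal derivative. To compare other directions with the normal one, we prove in
Section 4 an algebraic inequality for two opposite rotations of that body. Estimate (\ref{I6}) is
derived from it in Section 5. It shows that the best constant in (\ref{I4}) is
\begin{equation}\label{I7}
C_{n,\alpha}=A_n\int_0^{\tau_*}\lambda(\tau)^\alpha\,d\tau ,
\end{equation}
which is of order $n^{\alpha/2}(1-\alpha)^{-1}$. For the half-plane, that is, in (\ref{I2}),
\begin{equation}\label{I8}
C_{2,\alpha}=\frac{2^\alpha}{\pi^{3/2}}\,\Gamma\Big(\frac{1-\alpha}{2}\Big)\,
\Gamma\Big(1+\frac\alpha2\Big).
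\end{equation}
Two known tools are used: the Korneichuk--Stechkin construction of extremal functions of one variable
\cite{Ko} and Bonami's two-point inequality \cite{Bo}. The idea of combining opposite
meridians and then applying the Schwarz inequality is taken from \cite{KM}.

\smallskip
The question whether the gradient and the normal derivative obey the same sharp estimate is known as
Khavinson's problem, after \cite{Kh}. For the half-space it was answered affirmatively in \cite{KM}
for data in $L^1$, $L^2$ and $L^\infty$. For bounded functions in the ball it was solved by Liu \cite{Liu},
after the work of Markovi\'c \cite{Ma1}, Kalaj \cite{Ka} and Melentijevi\'c \cite{Me}. Data in $L^p$,
$1<p<\infty$, were treated by Kalaj and Markovi\'c \cite{KaMa} in the disk and by Khalfallah and
Mateljevi\'c \cite{KhMa} in the ball of dimension $n\ge3$. In these works the sharp coefficient is a
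Lebesgue norm of a derivative of the Poisson kernel. For the classes considered here it also depends on
the distances between the places where that derivative is positive and where it is negative.

Theorem \ref{T1} solves Khavinson's problem in the half-space for all classes defined by a concave modulus of continuity.
In Section 6 we do the same for the disk, by an argument that also covers hyperbolic harmonic
functions in a ball of any dimension. We do not settle the corresponding problem for ordinary harmonic
functions in the ball of dimension $n\ge3$. For nonconcave $\mu$, estimate (\ref{I6}) is proved, but its
sharpness is not claimed.

\section{Auxiliary assertions}

Throughout, $n\ge2$, $d=n-1$, and $e_n=(0,\dots,0,1)$. We identify $\partial\R^n_+$ with $\R^{n-1}$.

A {\it majorant} is a nondecreasing function $\mu:[0,\infty)\to[0,\infty)$, not identically zero, such that
$$
\mu(0)=0,\qquad \int_1^\infty\mu(t)\,t^{-2}dt<\infty .
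$$
It is called {\it concave} if it is concave on $(0,\infty)$. A jump at the origin is allowed.
Let $H^\mu$ be the class of real Borel functions on $\R^{n-1}$ such that
$|f(y)-f(\tilde y)|\le\mu(|y-\tilde y|)$ for all $y,\tilde y$. For $f\in H^\mu$ the integral
\begin{equation}\label{Poisson}
u(x)=\frac{2}{\omega_n}\int_{\R^{n-1}}\frac{x_n}{|x-y|^n}\,f(y)\,dy
\end{equation}
converges absolutely and may be differentiated under the integral sign. Since $F(R)<1/R$, we have
$\lambda(\tau)<1/\tau$, so that ${\mathcal C}_\mu(h)$ is finite.

We shall work with the plane set
\begin{equation}\label{K}
K=\big\{p=(X,Y)\in\R^2:\ |p|^{n/d}\le Y\big\}.
\end{equation}
It is compact, strictly convex and symmetric about the $Y$-axis. Its boundary is the closed curve
$$
p(\vartheta)=\sin^{d}\vartheta\,(\cos\vartheta,\sin\vartheta),\qquad 0\le\vartheta\le\pi,
$$
which starts and ends at the origin. For $v\in\R^2\setminus\{0\}$ let $H(v)=\max_{p\in K}(p,v)$. For
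$0\le\tau\le H(v)$ let $\ell_v(\tau)$ be the length of the chord $\{p\in K:(p,v)=\tau\}$. The function
$\ell_v$ is continuous and concave.

Let $z\in\R^n$ be a unit vector with $z_n\ge0$, and let $\Sigma_z$ be the unit sphere of the hyperplane $z^\perp$.
For $\xi\in\Sigma_z$ put
$$
v(\xi)=(z_n,\xi_n)\in\R^2 .
$$
This vector is nonzero for almost all $\xi$. For $n=2$, the measure $d\xi$ on $\Sigma_z$ is the counting measure.

\begin{lemma}\label{L1}
Let $x\in\R^n_+$. There are points $y_1(\xi,\tau),\,y_2(\xi,\tau)\in\R^{n-1}$ with
\begin{equation}\label{dist}
|y_2(\xi,\tau)-y_1(\xi,\tau)|=x_n\,\frac{\ell_{v(\xi)}(\tau)}{\tau}
\end{equation}
such that, for every $f\in H^\mu$,
\begin{equation}\label{rep}
(\nabla u(x),z)=\frac{2}{\omega_nx_n}\int_{\Sigma_z}d\xi\int_0^{H(v(\xi))}
\big[f(y_2(\xi,\tau))-f(y_1(\xi,\tau))\big]\,d\tau .
\end{equation}
\end{lemma}

\begin{proof}
We differentiate (\ref{Poisson}) and pass to the variable $\sigma=(x-y)/|x-y|$ on the upper hemisphere
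$\Sp^{n-1}_+$. Since $d\sigma=x_n|x-y|^{-n}dy$, this gives
\begin{equation}\label{rep0}
(\nabla u(x),z)=\frac{2}{\omega_nx_n}\int_{\Sp^{n-1}_+}\big[z_n-n\sigma_n(\sigma,z)\big]\,
f\Big(x-x_n\frac{\sigma}{\sigma_n}\Big)\,d\sigma .
\end{equation}
Take spherical coordinates with pole $z$:
$$
\sigma=z\cos\vartheta+\xi\sin\vartheta,\qquad d\sigma=\sin^{n-2}\vartheta\,d\vartheta\,d\xi,\qquad
0<\vartheta<\pi,\quad\xi\in\Sigma_z .
$$
Fix $\xi$ with $v=v(\xi)\ne0$ and set
$$
G(\vartheta)=\sigma_n\sin^d\vartheta=(z_n\cos\vartheta+\xi_n\sin\vartheta)\sin^d\vartheta=(p(\vartheta),v).
$$
Then $G'(\vartheta)=(n\sigma_n\cos\vartheta-z_n)\sin^{n-2}\vartheta$. Hence the integral with respect to
$\vartheta$ in (\ref{rep0}) equals $-\int f\,dG$, taken over the set $\{G>0\}$.

By the strict convexity of $K$, this set, if nonempty, is an interval on which $G$ strictly increases from $0$ to
$H(v)$ and then strictly decreases to $0$. For $0<\tau<H(v)$ let $\vartheta_1<\vartheta_2$ be the roots of
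$G(\vartheta)=\tau$, and let $y_1,y_2$ be the corresponding points $x-x_n\sigma/\sigma_n$. Substituting
$\tau=G(\vartheta)$ on each of the two intervals of monotonicity, we obtain (\ref{rep}).

If $p(\vartheta_j)=(X_j,Y_j)$, then $y_j=x-x_n\tau^{-1}(X_jz+Y_j\xi)$. Since $z$ and $\xi$ are orthonormal,
(\ref{dist}) follows.
\end{proof}

The next lemma is the Korneichuk--Stechkin construction (see \cite[Ch.~7]{Ko}). We include the proof because our majorants may
be discontinuous at the origin.

\begin{lemma}\label{L2}
Let $\mu$ be a concave majorant. For $0\le L<L_0\le\infty$, let $[a(L),b(L)]$ be a segment of length $L$,
where $a$ is strictly decreasing and $b$ is strictly increasing. Then there is a nondecreasing function $g$ on $\R$ such that
$$
|g(s)-g(t)|\le\mu(|s-t|)\quad(s,t\in\R),\qquad g(b(L))-g(a(L))=\mu(L)\quad(0\le L<L_0).
$$
\end{lemma}

\begin{proof}
The functions $a$ and $b$ are continuous, since their increments do not exceed that of $L$ in absolute value.
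So every point $t$ of the union $J$ of the segments is an end of exactly one of them, of length $L(t)$, say.
The set $\{t:L(t)\le L\}=[a(L),b(L)]$ has measure $L$. Therefore the map $t\mapsto L(t)$ preserves Lebesgue measure.

Let $\mu'$ be the right derivative of $\mu$. Put $k(t)=\mu'(L(t))$ on $J\setminus\{a(0)\}$, put $k=0$ elsewhere, and define
$$
g(t)=\mu(0+)\,\chi_{(a(0),\infty)}(t)+\int_{a(0)}^tk(s)\,ds .
$$
For $L>0$ we have $g(b(L))-g(a(L))=\mu(0+)+\int_0^L\mu'=\mu(L)$. Since $\mu'$ is nonnegative and nonincreasing, the
integral of $k$ over any interval of length $L$ is at most $\int_0^L\mu'$. Hence the increment of $g$ on such an interval is at most $\mu(L)$.
\end{proof}

\section{The case of the normal derivative}

Let $R_1(\tau)<R_2(\tau)$ be the roots of $F(R)=\tau$, so that $\lambda=R_2-R_1$. Write $\ell=\ell_{(1,0)}$.
For $0<\vartheta<\pi/2$ and $R=\tan\vartheta$ we have $p(\vartheta)=(F(R),RF(R))$. Consequently,
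\begin{equation}\label{ell}
\ell(\tau)=\tau\lambda(\tau),\qquad 0<\tau<\tau_* .
\end{equation}
The function $\lambda$ decreases continuously from $\infty$ to $0$. We denote its inverse by $M$ and put $M(0)=\tau_*$.
Thus $M(L)$ is the measure of the set $\{\tau:\lambda(\tau)\ge L\}$.

\begin{proposition}\label{P1}
Let $\mu$ be a concave majorant and let $x\in\R^n_+$. Then
$$
\max_{f\in H^\mu}\Big|\frac{\partial u}{\partial x_n}(x)\Big|={\mathcal C}_\mu(x_n).
$$
\end{proposition}

\begin{proof}
For $z=e_n$ we have $v(\xi)=(1,0)$ and $y_j=x'-x_nR_j(\tau)\xi$ in Lemma \ref{L1}. Hence
$$
\frac{\partial u}{\partial x_n}(x)=\frac{2}{\omega_nx_n}\int_{\Sp^{n-2}}d\xi\int_0^{\tau_*}
\big[f(x'-x_nR_2(\tau)\xi)-f(x'-x_nR_1(\tau)\xi)\big]\,d\tau .
$$
The absolute value of the integrand is at most $\mu(x_n\lambda(\tau))$. Apply Lemma \ref{L2} to the segments
$[x_nR_1(\tau),x_nR_2(\tau)]$, parametrized by their length, and take $f(y)=g(|y-x'|)$. Then $f\in H^\mu$, and the
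integrand equals $\mu(x_n\lambda(\tau))$ identically.
\end{proof}

\begin{lemma}\label{L3}
The function $L\mapsto LM(L)$ is concave and strictly increasing on $[0,\infty)$. For every majorant $\mu$, the function
${\mathcal C}_\mu$ is strictly decreasing.
\end{lemma}

\begin{proof}
Since $K$ is symmetric and strictly convex, $\ell$ is concave and strictly decreasing on $[0,\tau_*]$, with
$\ell(0)=1$ and $\ell(\tau_*)=0$. Its inverse $T$ is therefore concave, decreasing and positive on $[0,1)$.

By (\ref{ell}), the number $\Delta=LM(L)$ equals $\ell(M(L))$, so that $L=\Delta/T(\Delta)$. The right-hand side is a product of two
nonnegative, strictly increasing convex functions of $\Delta\in[0,1)$. Hence it is convex and strictly increasing, and the first
assertion follows.

Next, put $L_s=\inf\{t:\mu(t)>s\}$ for $0<s<\sup\mu$. Then
$$
{\mathcal C}_\mu(h)=A_n\int_0^{\sup\mu}\frac1h\,M\Big(\frac{L_s}{h}\Big)\,ds .
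$$
The integrand is strictly decreasing in $h$: this follows from the first assertion if $L_s>0$, and is obvious if $L_s=0$.
\end{proof}

\begin{remark}
The graph of $\lambda$ has an elementary parametrization. If $s=(R_1/R_2)^{2/n}$, the equation $F(R_1)=F(R_2)$ becomes
$1+s^nR_2^2=s^d(1+R_2^2)$. Solving it, we get
$$
\tau=\frac{s^{d/2}(1-s)^{1/2}(1-s^d)^{d/2}}{(1-s^n)^{n/2}},\qquad
\lambda=(1-s^{n/2})\left(\frac{1-s^d}{s^d(1-s)}\right)^{1/2},\qquad 0<s<1 .
$$
For $n=2$ one has $\lambda(\tau)=\sqrt{1-4\tau^2}/\tau$.
\end{remark}

\section{An auxiliary algebraic inequality}

Rotate $K$ through two opposite angles and take the Minkowski average of the resulting bodies. We show that, after a
suitable horizontal contraction and a vertical shift, this average lies in $K$. Put
$$
\varepsilon=\frac{n-2}{n},\qquad Y_*=\Big(\frac dn\Big)^{n/2}=\sqrt d\,\tau_*,\qquad
\phi(Y)=Y^{1+\varepsilon}-Y^2 .
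$$
Then $K=\{(X,Y):Y\ge0,\ X^2\le\phi(Y)\}$. The function $\phi$ increases on $[0,Y_*]$, and $\phi(Y_*)=\tau_*^2$, $\phi'(Y_*)=0$.

\begin{lemma}\label{L4}
Let $C,S\ge0$ and $C^2+S^2=1$. Put
$$
N=\sqrt{C^2+dS^2},\qquad \gamma=\frac12+\frac{\varepsilon(1+C)}{4}.
$$
Let $p=(X,Y)$ and $\delta=(\delta_1,\delta_2)$ be such that $p+\delta$ and $p-\delta$ belong to $K$, and let
\begin{equation}\label{UV}
U=\frac{CX+S\delta_2}{N},\qquad V=CY-S\delta_1+(1-C)\gamma .
\end{equation}
Then $V\ge0$ and $U^2\le\phi(V)$, that is, $(U,V)\in K$.
\end{lemma}

\begin{proof}
We first enclose $K$ in a family of ellipses. For $0\le\rho\le d^{-1/2}$ set
$$
q=1+\rho^2,\qquad Y_0=q^{-n/2},\qquad \beta=1-\varepsilon q,\qquad t=\frac{qY_0}{n\beta}.
$$
Here $1\le q\le n/d$ and $\beta\ge1/d$. The concave function $y^\varepsilon$ lies below its tangent at $Y_0$, and
$Y_0^{\varepsilon-1}=q$. Therefore
$$
y^{1+\varepsilon}\le q\Big(\varepsilon y^2+\frac2nY_0\,y\Big),\qquad\mbox{that is,}\qquad
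\phi(y)\le\beta t^2-\beta(y-t)^2\qquad(y\ge0).
$$
Taking $y=1$, we see that $t\ge1/2$. Applying the last inequality to the ordinates of the points $p\pm\delta\in K$ and averaging, we get
\begin{equation}\label{E}
X^2+\delta_1^2+\beta(Y-t)^2+\beta\delta_2^2\le\beta t^2 .
\end{equation}

(i) {\it The case $V\ge Y_*$}. Let $a=\pm n\rho$ and $b=1-d\rho^2$. As $\rho$ and the sign vary, the vector $(a,b)$ takes every
direction in the closed upper half-plane. Direct calculation gives
\begin{equation}\label{id}
\beta a^2+b^2=q^2,\qquad d\beta-1=\varepsilon b,\qquad n\rho^2+b=q,\qquad q+b=n\beta .
\end{equation}
By (\ref{E}) and the Schwarz inequality,
\begin{equation}\label{CS}
\frac{aC}{N}X-bS\delta_1+bC(Y-t)+\frac{aS}{N}\delta_2\le t\sqrt{Q},
\end{equation}
where
$$
Q=\frac{a^2(\beta C^2+S^2)}{N^2}+b^2(C^2+\beta S^2)
=\beta a^2+b^2-S^2\Big[\frac{a^2}{N^2}(d\beta-1)+b^2(1-\beta)\Big].
$$
Since $N^2\le d$ and $q\le n/d$, we have $a^2/N^2\ge nq\rho^2$. By (\ref{id}), the expression in brackets is then at least
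$\varepsilon bq(n\rho^2+b)=\varepsilon bq^2\ge\varepsilon bq$. Hence
$$
\sqrt Q\le\sqrt{q^2-\varepsilon bqS^2}\le q-\tfrac12\varepsilon bS^2 .
$$
Moreover, $t\ge1/2$ implies
$$
(1-C)\gamma=\tfrac12(1-C)+\tfrac14\varepsilon S^2\le(1-C)t+\tfrac12\varepsilon tS^2 .
$$
The sum $aU+bV$ equals the left-hand side of (\ref{CS}) plus $b\,(Ct+(1-C)\gamma)$. So the last two estimates give
$$
aU+bV\le t(q+b)=n\beta t=qY_0 .
$$
The point $(\pm\rho Y_0,Y_0)$ belongs to $K$, and its scalar product with $(a,b)$ is $(n\rho^2+b)Y_0=qY_0$. Thus
\begin{equation}\label{supp}
aU+bV\le H(a,b)
\end{equation}
for all nonzero $(a,b)$ with $b\ge0$. In particular $|U|\le\tau_*$, and therefore $(U,Y_*)\in K$. For $b<0$ the assumption
$V\ge Y_*$ gives $aU+bV\le aU+bY_*\le H(a,b)$. Hence (\ref{supp}) holds in all directions, and $(U,V)\in K$.

\medskip
For the remaining cases we need some further estimates. The Schwarz inequality gives
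\begin{equation}\label{U}
U^2\le X^2+\delta_2^2/d .
\end{equation}
For $\rho=d^{-1/2}$ we have $\beta=1/d$ and $t=Y_*$, so (\ref{E}) and (\ref{U}) imply
\begin{equation}\label{E*}
\delta_1^2+(Y_*-Y)^2/d\le\tau_*^2-U^2 .
\end{equation}
We also have
\begin{equation}\label{num}
Y_*^2=\Big(1-\frac1n\Big)^n\le\frac14+\frac{5\varepsilon}{24}.
\end{equation}
Indeed, for $n=2$ this is an equality. For $n=3,4$ the left-hand side is at most $81/256$ and the right-hand side is at least
$23/72$. For $n\ge5$ the left-hand side is less than $1/e$ and the right-hand side is at least $3/8$. It follows from (\ref{num}) that
\begin{equation}\label{gam}
\gamma\ge\frac12+\frac\varepsilon4\ge Y_*,\qquad\mbox{and}\qquad \gamma\ge2Y_*^2\quad\mbox{if}\quad C\ge\frac23 .
\end{equation}

(ii) {\it The case $V<Y_*$, where $C^2\le1/2$ or $Y\ge Y_*$}. By (\ref{UV}) and (\ref{gam}),
$$
0<Y_*-V\le C(Y_*-Y)+S\delta_1 .
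$$
If $C^2\le1/2$, then $dC^2+S^2\le n/2$, and the Schwarz inequality together with (\ref{E*}) yields
\begin{equation}\label{ii}
(Y_*-V)^2\le\frac n2\,(\tau_*^2-U^2).
\end{equation}
If $Y\ge Y_*$, then $(Y_*-V)^2\le\delta_1^2$, and (\ref{ii}) again follows from (\ref{E*}).

Since $n\tau_*^2/2\le d\tau_*^2=Y_*^2$, inequality (\ref{ii}) shows that $V\ge0$. For $0<y\le Y_*$,
$$
\phi''(y)=\varepsilon(1+\varepsilon)y^{-2/n}-2\ge2\varepsilon-2=-\frac4n .
$$
By Taylor's formula at $Y_*$ and (\ref{ii}),
$$
\phi(V)\ge\tau_*^2-\frac2n(Y_*-V)^2\ge U^2 .
$$

(iii) {\it The case $V<Y_*$, $C^2>1/2$ and $Y<Y_*$}. We use Bonami's inequality (\cite{Bo}, see also \cite{Be,BCL}):
for real $A,B$ and $1\le r\le2$,
$$
A^2+(r-1)B^2\le\Big(\frac{|A+B|^r+|A-B|^r}{2}\Big)^{2/r}.
$$
Take $r=n/d$, so that $r-1=1/d$, and define $A,B$ by $A\pm B=|p\pm\delta|$. By (\ref{K}), the right-hand side is at most
$Y^{2/r}=Y^{1+\varepsilon}$. Since $A\ge|p|$ and $A^2+B^2=|p|^2+|\delta|^2$, the left-hand side is at least $|p|^2+|\delta|^2/d$.
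Thus $X^2+|\delta|^2/d\le\phi(Y)$, and by (\ref{U}),
\begin{equation}\label{Bon}
dU^2+\delta_1^2\le d\phi(Y).
\end{equation}
Note that $Y\ge0$. If $V\ge Y$, the assertion follows from (\ref{Bon}), because $\phi$ increases on $[0,Y_*]$.

Let $V<Y$. Consider the function $\psi(y)=d\phi(y)+(\gamma-y)^2$ for $y\ge0$. We have
$$
\frac12\psi'(y)=\frac{d^2}{n}\,y^\varepsilon-(n-2)y-\gamma .
$$
The right-hand side is concave, and its derivative vanishes at $y=(d/n)^n=Y_*^2$. Its maximum is therefore $2Y_*^2-\gamma$. This is
nonpositive by (\ref{gam}), since $C>2/3$. So $\psi$ is nonincreasing.

By (\ref{UV}), $\gamma-V=C(\gamma-Y)+S\delta_1$, whence $(\gamma-V)^2\le(\gamma-Y)^2+\delta_1^2$. Together with (\ref{Bon}) this gives
$$
dU^2+(\gamma-V)^2\le\psi(Y)\le\psi(0)=\gamma^2 .
$$
Therefore $V\ge0$. Now $\psi(Y)\le\psi(V)$, and the same inequality yields $U^2\le\phi(V)$.
\end{proof}

We restate the lemma in terms of chords. Let $v\ne0$ and $L>0$. Since $\ell_v$ is continuous, concave and nonnegative,
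the set $\{\tau\in[0,H(v)]:\ell_v(\tau)\ge L\tau\}$ is a segment $[0,m(v;L)]$. By (\ref{ell}) and by the definition of $\ell_v$,
\begin{equation}\label{scale}
m((1,0);L)=M(L),\qquad m(sv;L)=s\,m(v;sL)\quad(s>0).
\end{equation}

\begin{corollary}\label{C1}
Let $v_\pm=(c,\pm\eta)\ne0$ with $c\ge0$, and let $N=\sqrt{c^2+d\eta^2}$. Then, for all $L>0$,
\begin{equation}\label{two}
m(v_+;L)+m(v_-;L)\le2N\,M(NL).
\end{equation}
\end{corollary}

\begin{proof}
By (\ref{scale}) and symmetry we may assume that $v_\pm=(C,\pm S)$, with $C,S$ as in Lemma \ref{L4}. Put
$\tau_\pm=m(v_\pm;L)$, $\bar\tau=(\tau_++\tau_-)/2$ and $w_\pm=(\mp S,C)$. For each sign there are points
$p_\pm^{1},p_\pm^{2}\in K$ such that
$$
(p_\pm^{1},v_\pm)=(p_\pm^{2},v_\pm)=\tau_\pm,\qquad p_\pm^{2}-p_\pm^{1}=L\tau_\pm w_\pm .
$$
(If $\tau_\pm=0$, both points can be taken at the origin.) For $j=1,2$ apply Lemma \ref{L4} with $p\pm\delta=p_\pm^{j}$. We obtain
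points of $K$ with coordinates
$$
U_j=\frac{(p_+^j,v_+)+(p_-^j,v_-)}{2N}=\frac{\bar\tau}{N},\qquad
V_j=\frac{(p_+^j,w_+)+(p_-^j,w_-)}{2}+(1-C)\gamma .
$$
They lie on one vertical line, and $V_2-V_1=L\bar\tau$. Hence $\ell(\bar\tau/N)\ge NL\cdot\bar\tau/N$, which means that
$\bar\tau/N\le M(NL)$.
\end{proof}

\section{The case of the gradient}

We can now prove the main result. For a unit vector $z$ put
$$
\kappa(z)=\frac1{\omega_{n-1}}\int_{\Sigma_z}\sqrt{z_n^2+(n-1)\xi_n^2}\;d\xi .
$$
The projection of $e_n$ onto $z^\perp$ has length $\sqrt{1-z_n^2}$, so the mean value of $\xi_n^2$ over $\Sigma_z$ is
$(1-z_n^2)/(n-1)$. Thus the square of the integrand has mean value $1$. By the Schwarz inequality $0<\kappa(z)\le1$, and
$\kappa(z)=1$ only if the integrand is constant. For $n\ge3$ this happens only when $z=\pm e_n$.

\begin{theorem}\label{T1}
Let $n\ge2$, let $\mu$ be a majorant, and let $u$ be the Poisson integral of $f\in H^\mu$. Then, for every $x\in\R^n_+$,
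\begin{equation}\label{main}
|\nabla u(x)|\le{\mathcal C}_\mu(x_n)=\frac{2\omega_{n-1}}{\omega_nx_n}\int_0^{\tau_*}\mu\big(x_n\lambda(\tau)\big)\,d\tau .
\end{equation}
More precisely, for every unit vector $z$,
\begin{equation}\label{dir}
|(\nabla u(x),z)|\le{\mathcal C}_\mu\Big(\frac{x_n}{\kappa(z)}\Big).
\end{equation}

If $\mu$ is concave, then $(\ref{main})$ is sharp at every point, and
$$
\max_{f\in H^\mu}|\nabla u(x)|=\max_{f\in H^\mu}\Big|\frac{\partial u}{\partial x_n}(x)\Big|={\mathcal C}_\mu(x_n).
$$
If, in addition, $n\ge3$, then $\sup_{f\in H^\mu}|(\nabla u(x),z)|<{\mathcal C}_\mu(x_n)$ for every unit vector $z\ne\pm e_n$.
\end{theorem}

\begin{proof}
Replacing $z$ by $-z$ if necessary, we assume that $z_n\ge0$, and we write $\kappa=\kappa(z)$. Equip the set
$D=\{(\xi,\tau):\xi\in\Sigma_z,\ 0<\tau<H(v(\xi))\}$ with the measure $d\nu=d\xi\,d\tau/\omega_{n-1}$, and put
$\Lambda(\xi,\tau)=\ell_{v(\xi)}(\tau)/\tau$. By Lemma \ref{L1},
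\begin{equation}\label{T11}
|(\nabla u(x),z)|\le\frac{A_n}{x_n}\int_D\mu(x_n\Lambda)\,d\nu .
\end{equation}

We estimate the distribution function of $\Lambda$. Let $L>0$ and $N(\xi)=\sqrt{z_n^2+d\xi_n^2}$. Combining the points $\xi$ and
$-\xi$ and using Corollary \ref{C1}, we find
$$
\nu\{\Lambda\ge L\}=\frac1{\omega_{n-1}}\int_{\Sigma_z}\frac{m(v(\xi);L)+m(v(-\xi);L)}2\,d\xi
\le\frac1{\omega_{n-1}}\int_{\Sigma_z}N(\xi)\,M\big(N(\xi)L\big)\,d\xi .
$$
The function $N\mapsto NM(NL)$ is concave by Lemma \ref{L3}, and the mean value of $N(\xi)$ is $\kappa$. So Jensen's inequality gives
\begin{equation}\label{T12}
\nu\{\Lambda\ge L\}\le\kappa M(\kappa L)=\kappa\,\big|\{\tau\in(0,\tau_*):\lambda(\tau)/\kappa\ge L\}\big| ,
\end{equation}
where $|\cdot|$ is Lebesgue measure.

For $s>0$ the set $\{t:\mu(x_nt)>s\}$ is either empty or the union of an increasing sequence of rays $[L,\infty)$ with $L>0$.
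Hence (\ref{T12}) implies
$$
\nu\{\mu(x_n\Lambda)>s\}\le\kappa\,\big|\{\tau:\mu(x_n\lambda(\tau)/\kappa)>s\}\big| .
$$
Integrating in $s$, we obtain
$$
\int_D\mu(x_n\Lambda)\,d\nu\le\kappa\int_0^{\tau_*}\mu\Big(\frac{x_n\lambda(\tau)}{\kappa}\Big)\,d\tau .
$$
Together with (\ref{T11}), this proves (\ref{dir}).

By Lemma \ref{L3}, ${\mathcal C}_\mu(x_n/\kappa)\le{\mathcal C}_\mu(x_n)$, and the inequality is strict if $\kappa<1$. This gives
(\ref{main}) and the last assertion of the theorem. The sharpness for concave $\mu$ follows from Proposition \ref{P1}.
\end{proof}

\begin{corollary}\label{C2}
Let $n\ge2$ and $0<\alpha<1$. The best constant in $(\ref{I4})$ is given by $(\ref{I7})$, and it remains the best one when
$\nabla u$ is replaced by $\partial u/\partial x_n$. It satisfies
\begin{equation}\label{twosided}
\frac{\pi\alpha}{\sin\pi\alpha}\,A_n\tau_*^{1-\alpha}\le C_{n,\alpha}\le\frac{1}{1-\alpha}\,A_n\tau_*^{1-\alpha},
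\end{equation}
and for $n=2$ it equals $(\ref{I8})$.
\end{corollary}

\begin{proof}
Apply Theorem \ref{T1} with $\mu(t)=t^\alpha$. Since $\ell$ is concave and decreases from $1$ to $0$, we have
$1-\tau/\tau_*\le\tau\lambda(\tau)\le1$. Integration gives (\ref{twosided}). For $n=2$ the substitution $s=2\tau$ yields
$$
C_{2,\alpha}=\frac{2^\alpha}{\pi}\int_0^1(1-s^2)^{\alpha/2}s^{-\alpha}ds
=\frac{2^{\alpha-1}}{\pi}\,B\Big(\frac{1-\alpha}2,\,1+\frac\alpha2\Big),
$$
which is (\ref{I8}).
\end{proof}

Since $A_n$ is of order $n^{1/2}$ and $\tau_*$ is of order $n^{-1/2}$, it follows from (\ref{twosided}) that
$C_{n,\alpha}$ lies between two absolute positive multiples of $n^{\alpha/2}(1-\alpha)^{-1}$. The constant cannot be reduced for bounded $f$,
as one sees by taking $\mu(t)=\min\{t,k\}^\alpha$ and letting $k\to\infty$.

\begin{remark}
A nonconstant bounded harmonic function $u$ in $\R^n_+$ is the Poisson integral of a Borel function $f$ with values in $[\inf u,\sup u]$.
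Its modulus of continuity $\mu_f(t)=\sup\{|f(y)-f(\tilde y)|:|y-\tilde y|\le t\}$ is a majorant, and Theorem \ref{T1} gives
$$
|\nabla u(x)|\le\frac{A_n}{x_n}\int_0^{\tau_*}\mu_f\big(x_n\lambda(\tau)\big)\,d\tau\le\frac{A_n\tau_*}{x_n}\,\osc(u).
$$
The outer inequality is (\ref{I3}). Since $\lambda$ takes all positive values, the second inequality is strict unless
$\mu_f(t)=\osc(u)$ for all $t>0$.
\end{remark}

\section{The case of the disk}

For a bounded Borel function $f$ on the unit sphere $\Sp^{n-1}$, consider
\begin{equation}\label{Ph}
u(x)=\frac1{\omega_n}\int_{\Sp^{n-1}}\Big(\frac{1-|x|^2}{|x-\zeta|^2}\Big)^{n-1}f(\zeta)\,d\zeta,\qquad|x|<1 .
\end{equation}
For $n=2$ this is the usual Poisson integral in the disk. For $n\ge3$ it is the hyperbolic harmonic extension of $f$ (see \cite{Sto}), for
which Khavinson's problem with $L^p$ data was studied in \cite{CKM,KHM}. The proof below is the same in all dimensions.

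\begin{proposition}\label{P2}
Let $\mu$ be a majorant, and let $|f(\zeta)-f(\tilde\zeta)|\le\mu({\rm dist}(\zeta,\tilde\zeta))$, where ${\rm dist}$ is the geodesic
distance on $\Sp^{n-1}$. Then the function $(\ref{Ph})$ satisfies, with $r=|x|$,
\begin{equation}\label{disk}
|\nabla u(x)|\le\frac{(n-1)A_n}{1-r^2}\int_0^1
\mu\Big(2\arctan\frac{(1-r^2)\sqrt{1-t^2}}{(1+r^2)\,t}\Big)\,t^{n-2}dt .
\end{equation}
If $\mu$ is concave, then for every $x$ the bound is attained by the derivative in the radial direction (in any direction if $x=0$)
for a suitable $f$.
\end{proposition}

\begin{proof}
Let $T$ be the M\"obius automorphism of the ball with $T(0)=x$ and $T'(0)=(1-r^2)I$. On the sphere,
$$
T\sigma=x+(1-r^2)\frac{\sigma+x}{|\sigma+x|^2},\qquad
|T\sigma-T\tilde\sigma|=\frac{(1-r^2)\,|\sigma-\tilde\sigma|}{|\sigma+x|\,|\tilde\sigma+x|}.
$$
By the M\"obius invariance of (\ref{Ph}), $u\circ T$ is the integral (\ref{Ph}) of $f\circ T$ (see \cite{Sto}). Let $z$ be a unit vector and
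$B_z$ the unit ball of $z^\perp$. For $w\in B_z$ put $\sigma_\pm=w\pm\sqrt{1-|w|^2}\,z$. Differentiation at the origin gives
\begin{equation}\label{D1}
(1-r^2)(\nabla u(x),z)=\frac{2d}{\omega_n}\int_{\Sp^{n-1}}f(T\sigma)(\sigma,z)\,d\sigma
=\frac{2d}{\omega_n}\int_{B_z}\big[f(T\sigma_+)-f(T\sigma_-)\big]\,dw .
\end{equation}
Here
\begin{equation}\label{D2}
|T\sigma_+-T\sigma_-|^2=\frac{4(1-r^2)^2(1-|w|^2)}{\big(1+r^2+2(x,w)\big)^2-4(x,z)^2(1-|w|^2)} .
\end{equation}

Choose orthonormal coordinates $w=(w_1,w')$ in $z^\perp$ so that $2(x,w)=Qw_1$, where $Q^2=4r^2-4(x,z)^2$. For $0<L\le2$ put
$$
P=1+r^2,\qquad B=\frac{4(1-r^2)^2}{L^2}+4r^2\ge P^2,\qquad A=B-Q^2>0 .
$$
By (\ref{D2}), the inequality $|T\sigma_+-T\sigma_-|\ge L$ is equivalent to $A(1-|w|^2)\ge(P+Qw_1)^2$, that is, to
$$
|w'|^2+\frac BA\Big(w_1+\frac{PQ}{B}\Big)^2\le1-\frac{P^2}{B}.
$$
This ellipsoid lies in the closure of $B_z$. Its volume is $\sqrt{A/B}$ times a quantity independent of $z$. So for every $L$ the volume
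is largest when $Q=0$, that is, when $z$ is radial. As in the proof of Theorem \ref{T1}, it follows that the integral of
$\mu({\rm dist}(T\sigma_+,T\sigma_-))$ over $B_z$ is largest for radial $z$. For such $z$, formula (\ref{D2}) shows that
${\rm dist}(T\sigma_+,T\sigma_-)$ is the argument of $\mu$ in (\ref{disk}) with $t=|w|$. Now (\ref{D1}) gives (\ref{disk}).

Finally, let $z$ be radial. Then $T$ maps each meridian from $z$ to $-z$ homeomorphically onto itself and fixes its ends. Hence the polar angles
of $T\sigma_+$ and $T\sigma_-$, which depend only on $|w|$, are the ends of a family of segments as in Lemma \ref{L2}, with $L_0=\pi$.
If $\mu$ is concave and $g$ is given by that lemma, the function $f(\zeta)=-g({\rm dist}(\zeta,z))$ gives equality in (\ref{disk}).
\end{proof}

\end{document}
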